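\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\oW}{\overline{W}}

\title[Kac's Program via a Comparison Principle]{Kac's Program for the Landau Equation via a Comparison Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Feng and Wang that Kac's particle system propagates chaos towards the spatially homogeneous Landau equation for all $\gamma\in[-3,1]$, including the Coulomb case. If $f$ solves the Landau equation, a suitable time-dependent multiple of $f^{\otimes N}$ is almost a supersolution of the master equation. The error is controlled by the central limit theorem. Hence the $N$-particle law lies below a constant multiple of $f^{\otimes N}$, up to an arbitrarily small mass. Convergence of the marginals in $L^1$, convergence in Wasserstein distance and entropic chaos each follow in a few lines. The proof uses no cumulants, no hierarchy and no dissipation estimate for the particle system.
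\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Landau equation models collisions in a plasma. Like the Boltzmann equation, of which it is the grazing limit, it rests on the hypothesis that two particles about to collide are independent. Kac \cite{Kac} proposed to justify this hypothesis for a Markov system of $N$ colliding particles, by showing that initial independence persists as $N\to\infty$. This property is called \emph{propagation of chaos}. We refer to Mischler--Mouhot \cite{MM} for Kac's program for the Boltzmann equation.

In the grazing limit Kac's jump process becomes a conservative diffusion \cite{MPS,Ca}. Propagation of chaos for this diffusion was proved by Carrapatoso \cite{Ca} for Maxwellian molecules and by Fournier--Guillin \cite{FG} for hard potentials. In 2025 Feng--Wang \cite{FW25} proved it for the whole range of potentials, and Tabary \cite{Ta} independently treated a regularized system with very soft and Coulomb potentials. In this article we give a much shorter proof of the theorem of Feng and Wang.

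\subsection{Landau Equation}

Fix $\gamma\in[-3,1]$ and write $\gamma_+=\max(\gamma,0)$ and $\jv=(1+|v|^2)^{1/2}$. Let
\[
a(z)=|z|^\gamma\big(|z|^2\Id-z\otimes z\big),\qquad b=\nabla\cdot a=-2|z|^\gamma z,\qquad c=\nabla\cdot b .
\]
Thus $c=-2(\gamma+3)|z|^\gamma$ if $\gamma>-3$, and $c=-8\pi\delta_0$ in the Coulomb case $\gamma=-3$. For functions of $(v,w)\in\R^6$ we put $z=v-w$, $D=\nabla_v-\nabla_w$ and
\[
QF=D\cdot\big(a(z)DF\big)=a(z):D^2F+2b(z)\cdot DF .
\]
Since $a(z)z=0$, we have
\begin{equation}\label{commute}
Q(\chi F)=\chi\,QF\quad\text{if $\chi$ is a smooth function of $|v-w|$ or of $|v|^2+|w|^2$.}
\end{equation}
With $\bar a=a*f$, $\bar b=b*f$ and $\bar c=c*f$, the Landau equation reads
\begin{equation}\label{landau}
\p_tf=\int_{\R^3}Q(f\otimes f)\ud w=\nabla\cdot(\bar a\nabla f-\bar bf)=\bar a:\nabla^2f-\bar cf .
\end{equation}
We normalize the conserved quantities by
\begin{equation}\label{normalize}
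\int f\ud v=1,\qquad\int vf\ud v=0,\qquad\int|v|^2f\ud v=3 .
\end{equation}

A \emph{bounded smooth solution} is a nonnegative weak solution $f\in C^1((0,\infty);C^\infty(\R^3))$ that satisfies \eqref{normalize} at all times and is bounded on $[0,T]\times\R^3$ for every $T$. Weak solutions are meant in the usual sense \cite{DV}: $\jv^{2+\gamma_+}f$ is integrable on every $[0,T]\times\R^3$, and
\begin{equation}\label{weak}
\int\varphi f_t=\int\varphi f_0+\int_0^t\iint(Q\varphi)\,f_s\otimes f_s\ud s,\qquad\varphi=\varphi(v)\in C_b^2(\R^3).
\end{equation}

\subsection{Particle System and Master Equation}

Let $D_{ij}$ and $Q_{ij}$ denote $D$ and $Q$ acting on the variables $(v^i,v^j)$. The joint law of Kac's system, started from independent velocities, solves the master equation
\begin{equation}\label{master}
\p_tF_N=L_NF_N,\qquad L_N=\frac1N\sum_{1\le i<j\le N}Q_{ij},\qquad F_N(0)=f_0^{\otimes N}.
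\end{equation}
A \emph{bounded weak solution} is a function $F_N\in L^\infty([0,T];L^1\cap L^\infty(\R^{3N}))$ such that
\[
\int\psi F_N(t)=\int\psi f_0^{\otimes N}+\int_0^t\int F_N\,L_N\psi\ud s
\]
for all $\psi\in C_c^\infty(\R^{3N})$ and $t\in[0,T]$. There is exactly one such solution; see \cite{CG,FW25}, or Appendix \ref{app} for a proof. We write $F_{N,k}$ for its marginal in the first $k$ variables.

\subsection{Main Results}

\begin{thm}[Propagation of Chaos]\label{thm:poc}
Let $\gamma\in[-3,1]$ and $m=\max(6,2\gamma+8)$. Let $f_0\in L^\infty(\R^3)$ be a probability density satisfying \eqref{normalize} and
\begin{equation}\label{data}
\int\jv^{\gamma+4}|\nabla\log f_0|^2f_0\ud v<\infty,\qquad\int\jv^mf_0\ud v<\infty .
\end{equation}
Let $f$ be a bounded smooth solution of \eqref{landau} with initial data $f_0$, and let $F_N$ be the bounded weak solution of \eqref{master}. Then for all $T>0$ and $k\ge1$,
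\[
\lim_{N\to\infty}\ \sup_{0\le t\le T}\big\|F_{N,k}(t)-f_t^{\otimes k}\big\|_{L^1(\R^{3k})}=0 .
\]
In particular, $F_{N,k}(t)$ converges weakly to $f_t^{\otimes k}$ for every $t\in[0,T]$.
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.1]{FW25}. That theorem assumes a moment of order larger than $\max(6,2\gamma+8)$, and a finite Fisher information with weight $\jv^{\max(-\gamma,2\gamma+6)}\ge\jv^{\gamma+4}$. As in that statement, the solution $f$ is given. Its existence under the assumptions of \cite{FW25} follows from the Cauchy theory, in particular \cite{DV,GS,Ji}; see \cite[Remark 1.2]{FW25}. We do not use the Schwartz decay of $f_t$ that is part of the statement in \cite{FW25}.
\end{rmk}

We also recover the other modes of convergence obtained in \cite{FW25}. Let $\mathcal W_2$ be the Wasserstein-$2$ distance and let $H(g)=\int g\log g$.

\begin{cor}[Wasserstein and Entropic Chaos]\label{cor:ent}
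Under the assumptions of Theorem \ref{thm:poc}, for all $t\ge0$ and $k\ge1$,
\[
\lim_{N\to\infty}\mathcal W_2\big(F_{N,k}(t),f_t^{\otimes k}\big)=0,\qquad\lim_{N\to\infty}\frac1NH(F_N(t))=H(f_t).
\]
\end{cor}

Both statements follow from one estimate on the full $N$-particle law.

\begin{thm}[Domination by the Product Law]\label{thm:dom}
Under the assumptions of Theorem \ref{thm:poc}, for every $T>0$ there are $A,\kappa>0$ such that
\[
\limsup_{N\to\infty}\ \sup_{0\le t\le T}\int_{\R^{3N}}\big(F_N(t)-Kf_t^{\otimes N}\big)_+\le AK^{-\kappa}\qquad\text{for all }K\ge1 .
\]
\end{thm}

So events that are asymptotically negligible for independent particles with law $f_t$ are also negligible for Kac's system. In statistical language, $F_N(t)$ is contiguous to $f_t^{\otimes N}$. Like the results of \cite{FW25}, ours give no rate in $N$.

\subsection{Methodology}

The product $G_N=f^{\otimes N}$ solves the master equation up to a residual, $L_NG_N-\p_tG_N=R_NG_N$. Under $G_N$, the residual $R_N$ is essentially a degenerate $U$-statistic, and it is of order one. It does not tend to zero, so the $L^1$ contraction property does not make $F_N-G_N$ small.

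We ask only for a one-sided bound. If $M=M(t)$ and $\lambda=M'/M$, then
\[
(\p_t-L_N)(MG_N)=(\lambda-R_N)\,MG_N ,
\]
so $MG_N$ is a supersolution wherever $R_N\le\lambda$. By the central limit theorem, $R_N$ is asymptotically a quadratic form in Gaussian variables. The region $\{R_N>\lambda\}$ therefore contributes an error of size $Me^{-\lambda/C}$. This is small if $M$ is large and $\lambda=2C\log M$. The resulting equation $M'=2CM\log M$ does not blow up, and Theorem \ref{thm:dom} follows.

The constant $C$ above is governed by the $L^2(f\otimes f)$ norm of $Q(f\otimes f)/(f\otimes f)$. We bound this norm by a weighted second-order Fisher information, and we bound the latter by a parabolic energy estimate. The Coulomb singularity is removed by the Poincar\'e inequality on the spheres $\{|v-w|=r\}$, and all values of $\gamma$ are treated together.

\subsection{Related Literature}

The closest work is \cite{FW25}, which builds on the duality method of Bresch--Duerinckx--Jabin \cite{BDJ}. We take two ideas from these papers. The first, from \cite{BDJ}, is to test the product law against a bounded solution of the backward equation, and to require only square-integrability of the kernel of the residual. The second, from \cite{FW25}, is to obtain this square-integrability by differentiating a weighted Fisher information. Proposition \ref{prop:L2} below is a version of the key functional estimate of \cite{FW25}, and we prove it in full.

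The rest of the proof in \cite{FW25} expands the backward solution in cumulants, derives their hierarchy, passes to the limit and proves uniqueness for the limit hierarchy. Our barrier replaces these four steps. The Poincar\'e inequality replaces the commutator estimate in fractional Sobolev spaces. Entropic chaos no longer needs the lower semi-continuity of the entropy dissipation.

The duality method has been extended to more singular Vlasov systems by Duerinckx--Jabin \cite{DJ} and Nam--Nguyen \cite{NN}, again through the cumulant hierarchy. The paper \cite{DJ} interprets the limit hierarchy in terms of Wiener chaos, which is the Gaussian structure that appears in our Section \ref{sec:tail}.

Two other approaches reach the Coulomb case. Tabary \cite{Ta} uses tightness and uniqueness for $\gamma\in[-3,-2]$, based on the dissipation of the $N$-particle Fisher information and its behavior in infinite dimension. Very recently, Feng--Wang \cite{FW26} obtained a rate in relative entropy for $\gamma=-3$. They assume a Gaussian upper bound on $f_0$ and pointwise bounds on two derivatives of $\log f_0$. Their proof uses Bernstein estimates and a coercivity estimate for the $N$-particle dissipation.

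Several of our tools are borrowed from elsewhere. Exponential bounds for the residual under the product law are the basis of the relative entropy method of Jabin--Wang \cite{JW}. The limit law of a degenerate $U$-statistic is classical \cite[Section 5.5.2]{Se}, and Sznitman \cite{Sz} used such limits to study Girsanov densities of mean-field diffusions. Trading exponential integrability for a logarithmic loss is the mechanism of Yudovich's uniqueness theorem \cite{Yu}. The use of the operator $Q$, and of the symmetry of $f\otimes f$ on spheres, follows Guillen--Silvestre \cite{GS}. To our knowledge, the barrier argument and Theorem \ref{thm:dom} are new.

\subsection{Structure of the Article}

Section \ref{sec:comp} reduces Theorems \ref{thm:poc} and \ref{thm:dom} to Propositions \ref{prop:L2} and \ref{prop:tail}. These are proved in Sections \ref{sec:key} and \ref{sec:tail}. Section \ref{sec:ent} proves Corollary \ref{cor:ent}, and Appendix \ref{app} contains the standard facts on the master equation. From now on the assumptions of Theorem \ref{thm:poc} hold and $T$ is fixed. Constants may depend on $\gamma$, $T$ and $f$.

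\section{Comparison Approach}\label{sec:comp}

\subsection{Comparison Formulation}

We need one property of the solution $f$.

\begin{prop}[Square-integrability]\label{prop:L2}
The solution $f$ is positive for $t>0$, and the symmetric function $W=Q(f\otimes f)/(f\otimes f)$ satisfies
\[
\int_0^T\iint W^2\,f\otimes f\ud t<\infty .
\]
\end{prop}

Set
\[
\Lambda(t)=1+\|W_t\|_{L^2(f_t\otimes f_t)},\qquad\oW(v)=\int W(v,w)f(w)\ud w .
\]
When $\Lambda(t)<\infty$, the function $Q(f\otimes f)$ is integrable, and $\iint\varphi\,Q(f\otimes f)=\iint(Q\varphi)f\otimes f$ for all $\varphi\in C_b^2(\R^3)$. To see this, insert a cut-off in $|v|^2+|w|^2$, integrate by parts using \eqref{commute}, and remove the cut-off. Comparing with \eqref{weak}, and also taking $\varphi=1$, we find for almost every $t$ that
\begin{equation}\label{meanzero}
\p_tf=\oW f,\qquad\iint W\,f\otimes f=0 .
\end{equation}
Consequently $G_N=f^{\otimes N}$ satisfies
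\begin{equation}\label{residual}
L_NG_N-\p_tG_N=R_NG_N,\qquad R_N=\frac1N\sum_{i<j}W(v^i,v^j)-\sum_i\oW(v^i).
\end{equation}

To justify the comparison principle we cut off the singularity. Fix a smooth function $\theta:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and let
\[
L_N^\eps=\frac1N\sum_{i<j}\theta\big(|v^i-v^j|/\eps\big)^2Q_{ij}.
\]
By \eqref{commute}, this operator is in divergence form and symmetric. The following facts are proved in Appendix \ref{app}.

\begin{lemma}[Regularization]\label{lem:reg}
For $\psi\in C_c^\infty(\R^{3N})$, the equation $\p_t\Psi=L_N^\eps\Psi$, $\Psi(0)=\psi$, has a smooth solution $P_t^\eps\psi$. It takes values in $[\min\psi,\max\psi]$ and is supported in a ball independent of $t$ and $\eps$. Moreover,
\[
\int\psi F_N(t)=\lim_{\eps\to0}\int f_0^{\otimes N}P_t^\eps\psi ,
\]
and $F_N(t)$ is a symmetric probability density with $F_N\le\|f_0\|_{L^\infty}^N$ and $\int|v|^2F_{N,1}\le3$.
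\end{lemma}

\begin{lemma}[Comparison Principle]\label{lem:comp}
Let $M:[0,T]\to[1,\infty)$ be absolutely continuous and let $\lambda=M'/M$. Then for all $t\in[0,T]$,
\[
\int\big(F_N(t)-M(t)G_N(t)\big)_+\le\int_0^tM\int(R_N-\lambda)_+\,G_N\ud s .
\]
\end{lemma}

\begin{proof}
Take $\psi\in C_c^\infty(\R^{3N})$ with $0\le\psi\le1$. Put $\Phi(s)=P^\eps_{t-s}\psi$ and $u(s)=\int\Phi(s)G_N(s)$. Then $u$ is continuous on $[0,t]$, and on $(0,t]$ it is $C^1$ with
\[
u'=-\int\Phi R_N^\eps G_N,\qquad\text{where } R_N^\eps G_N=L_N^\eps G_N-\p_sG_N .
\]
By Proposition \ref{prop:L2}, $R_NG_N$ is integrable on $(0,T)\times\R^{3N}$, and
\[
\int_0^T\int|R_N^\eps-R_N|\,G_N\ud s\le N\int_0^T\iint_{|v-w|\le2\eps}|W|\,f\otimes f\ud s\longrightarrow0\qquad\text{as }\eps\to0 .
\]
In particular $u'$ is integrable. We integrate $(Mu)'$ over $[0,t]$ and use $0\le\Phi\le1$:
\[
\int f_0^{\otimes N}P_t^\eps\psi=u(0)\le M(0)u(0)\le M(t)\int\psi G_N(t)+\int_0^tM\int(R_N^\eps-\lambda)_+\,G_N\ud s .
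\]
Let $\eps\to0$ and take the supremum over $\psi$.
\end{proof}

\subsection{Construction of the Barrier}

The second ingredient is a statement about independent random variables at a fixed time.

\begin{prop}[Exponential Tail]\label{prop:tail}
Let $f$ be a probability density. Let $W\in L^2(f\otimes f)$ be symmetric with mean zero, and let $\Lambda>\|W\|_{L^2(f\otimes f)}$. Define $R_N$ by the formula in \eqref{residual}. Then $\|R_N\|_{L^2(f^{\otimes N})}\le\Lambda$, and for every $\lambda\ge0$,
\[
\limsup_{N\to\infty}\int(R_N-\lambda)_+\,f^{\otimes N}\le\Lambda e^{-\lambda/(2\Lambda)} .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Let $A=\int_0^T\Lambda\ud t$, which is finite by Proposition \ref{prop:L2}, and let $\kappa=e^{-4A}$. For $K\ge1$, define $M$ by
\[
\log M(t)=\exp\Big(-4\int_t^T\Lambda\ud s\Big)\log K .
\]
Then $K^\kappa\le M\le K$ and $\lambda=M'/M=4\Lambda\log M$. By \eqref{meanzero} and Proposition \ref{prop:tail}, for almost every $s$,
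\[
\limsup_{N\to\infty}M\int(R_N-\lambda)_+\,G_N\le M\Lambda M^{-2}\le\Lambda K^{-\kappa}.
\]
For every $N$, the quantity under the $\limsup$ is at most $K\Lambda(s)$, which is integrable in time. Lemma \ref{lem:comp} and Fatou's lemma give
\[
\limsup_{N\to\infty}\ \sup_{t\le T}\int(F_N-KG_N)_+\le\limsup_{N\to\infty}\int_0^TM\int(R_N-\lambda)_+\,G_N\ud s\le AK^{-\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poc}]
Let $\psi$ be measurable on $\R^{3k}$ with $|\psi|\le1$. Let $n=\lfloor N/k\rfloor$ and
\[
U=\frac1n\sum_{l=0}^{n-1}\psi(v^{lk+1},\dots,v^{lk+k})-\int\psi f_t^{\otimes k}.
\]
Then $|U|\le2$, and $\int U^2G_N\le1/n$ by independence. Since $F_N$ is symmetric and $F_N\le KG_N+(F_N-KG_N)_+$,
\[
\int\psi\big(F_{N,k}-f^{\otimes k}\big)=\int UF_N\le\frac K{\sqrt n}+2\int(F_N-KG_N)_+ .
\]
Take the supremum over $\psi$ and $t$. Then let $N\to\infty$ and $K\to\infty$, using Theorem \ref{thm:dom}.
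\end{proof}

\section{Key Functional Estimates}\label{sec:key}

This section proves Proposition \ref{prop:L2}. It concerns only the Landau equation.

\subsection{Preliminaries}

The next two lemmas are classical in substance (see for instance \cite{DV}). Since $f$ is bounded their proofs are short, and we include them.

\begin{lemma}[Moments and Coefficients]\label{lem:coef}
Uniformly for $t\in[0,T]$, we have $\int\jv^mf\le C$ and
\begin{equation}\label{conv}
|\cdot|^s*f\le C\jv^s\qquad\text{for }-2\le s\le6 .
\end{equation}
Moreover, for some $c_0>0$,
\begin{equation}\label{coef}
\bar a\ge c_0\jv^\gamma\Id,\qquad|\bar a|+\jv|\nabla\bar a|\le C\jv^{\gamma+2},\qquad0\le-\bar c\le C\jv^{\gamma_+}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Moments.} Let $\varphi=h(|v|^2)=\jv^m/(1+\eps\jv^m)$. Uniformly in $\eps$, we have $0\le h'\le C\jv^{-2}h$ and $|h''|\le C\jv^{-2}h'$. If $\gamma\le0$, then
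\[
Q\varphi\le C\big(|z|^{\gamma+2}\jv^{-2}+|z|^{\gamma+1}\jv^{-1}\big)\varphi\le C\big(|z|^{-2}+\jw^2\big)\varphi .
\]
If $\gamma>0$, then
\[
Q\varphi=4|z|^\gamma\big(h'\,(|w|^2-|v|^2)+h''\,|v\times w|^2\big)\le4|z|^\gamma h'\,\big(C|w|^2-|v|^2\big)\le C\jw^{2+\gamma}\varphi .
\]
Insert these bounds in \eqref{weak}, apply Gr\"onwall's lemma and let $\eps\to0$.

\emph{Upper bounds.} For $s\ge0$, \eqref{conv} follows from $|z|\le\jv\jw$. For $s<0$, the region $|z|\ge\jv/2$ contributes at most $C\jv^s$. The remaining region has $f$-mass at most $C\jv^{-6}$, because $\jw\ge\jv/2$ there. Splitting it at $|z|=r:=\jv^{-2}$, we bound its contribution by
\[
Cr^{s+3}+Cr^s\jv^{-6}\le C\jv^{-2s-6}\le C\jv^s .
\]
This proves \eqref{conv}, and hence the upper bounds on $\bar a$, on $\nabla\bar a$ and, for $\gamma\ge0$, on $-\bar c$. For $\gamma<0$, $\bar c$ is bounded because $f$ is bounded in $L^1\cap L^\infty$.

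\emph{Ellipticity.} For a unit vector $e$ we have $a(z)e\cdot e=|z|^\gamma|z\times e|^2$. The ball $\{|w|\le3\}$ has mass at least $2/3$. Its intersection with the tube $\{w:|z\times e|\le r\}$ has mass at most $6\pi r^2\|f\|_{L^\infty}$, and we choose $r$ to make this $1/3$. On the rest of the ball, $|z\times e|\ge r$ and $|z|$ is comparable to $\jv$.
\end{proof}

\begin{lemma}[Positivity and Initial Trace]\label{lem:init}
We have $f>0$ for $t>0$, and $f_t\to f_0$ in $H^1_{\rm loc}(\R^3)$ as $t\to0$.
\end{lemma}

\begin{proof}
By \eqref{coef}, $\bar a$ is locally Lipschitz in $v$ and locally uniformly elliptic, and $\bar b,\bar c$ are locally bounded, all uniformly on $[0,T]$. Since $\p_tf\ge\bar a:\nabla^2f$ and $f$ has mass one, the strong maximum principle gives $f>0$.

The second claim is linear parabolic regularity. We have $f_0\in H^1_{\rm loc}$ by \eqref{data} and boundedness. Let $\zeta\in C_c^\infty(\R^3)$ and $u=\zeta f$. Testing \eqref{landau} with $\zeta^2f$ shows that $\nabla f\in L^2(0,T;L^2_{\rm loc})$. Hence $r=\p_tu-\nabla\cdot(\bar a\nabla u)$ belongs to $L^2((0,T)\times\R^3)$, and $u\in C([0,T];L^2)$. The energy estimate for the difference quotients of $u$ gives
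\[
\|\nabla u_t\|_{L^2}^2\le\|\nabla u_0\|_{L^2}^2+C_\zeta\int_0^t\big(\|\nabla u\|_{L^2}^2+\|r\|_{L^2}^2\big)\ud s .
\]
Together with $u_t\to u_0$ in $L^2$, this implies $u_t\to u_0$ in $H^1$.
\end{proof}

\subsection{Reduction to Second-order Fisher Information}

For a smooth positive function $g$ on $\R^3$, write
\[
y_g=|\nabla^2\log g|+|\nabla\log g|^2 .
\]

\begin{lemma}[Reduction]\label{lem:red}
For $0<t\le T$, we have $\displaystyle\iint W^2\,f\otimes f\le C\int\jv^{2\gamma+4}y_f^2\,f$.
\end{lemma}

\begin{proof}
Let $F=f\otimes f$, $\tilde y=y_f(v)+y_f(w)$ and $\xi=D\log F=\nabla\log f(v)-\nabla\log f(w)$. Then $|D\xi|+|\xi|^2\le2\tilde y$, and therefore
\[
|W|=\big|a(z):(D\xi+\xi\otimes\xi)+2b(z)\cdot\xi\big|\le C|z|^{\gamma+2}\Big(\tilde y+\frac{|\xi|}{|z|}\Big).
\]
Fix $v+w$ and regard $\sqrt F\,\xi$ as a function of $z$. It is odd, so it has mean zero on each sphere $\{|z|=r\}$. As $\nabla_z=D/2$, its gradient is bounded by $\sqrt F\,\tilde y$. The Poincar\'e inequality on the sphere gives
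\[
\int_{|z|=r}\frac{|\xi|^2}{|z|^2}\,F\le\frac12\int_{|z|=r}\tilde y^2F .
\]
Multiplying by $r^{2\gamma+4}$ and integrating in $r$ and $v+w$, we obtain
\[
\iint W^2F\le C\iint|z|^{2\gamma+4}\,\tilde y^2F\le C\int\big(|\cdot|^{2\gamma+4}*f\big)\,y_f^2\,f .
\]
We conclude by \eqref{conv}, since $-2\le2\gamma+4\le6$.
\end{proof}

\subsection{Estimate on Second-order Fisher Information}

Proposition \ref{prop:L2} follows from Lemmas \ref{lem:init} and \ref{lem:red} and the next estimate. We follow the strategy of \cite[Section 3.3]{FW25}, with cut-offs that justify each integration by parts.

\begin{lemma}[Second-order Fisher Information]\label{lem:fisher}
We have $\displaystyle\int_0^T\int\jv^{2\gamma+4}y_f^2\,f\ud v\ud t<\infty$.
\end{lemma}

\begin{proof}
Let $\delta>0$ and $\rho\ge1$. Choose a smooth $\zeta:\R^3\to[0,1]$, equal to $1$ for $|v|\le\rho$ and to $0$ for $|v|\ge2\rho$, with $|\nabla\zeta|\le C\jv^{-1}$. The constants below do not depend on $\delta$ or $\rho$. Put
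\begin{gather*}
g=f+\delta,\qquad p=\nabla\log g,\qquad q=g|p|^2,\qquad y=y_g,\\
\omega=\zeta^4\jv^{\gamma+4},\qquad Y=\zeta^2\jv^{\gamma+2}y,\qquad E=\int_{|v|\le2\rho}\jv^mg .
\end{gather*}

\emph{Step 1: the identity.} We have $\p_tg=\bar a:\nabla^2g+S$, where $S=-\bar cf$ satisfies $|S|\le C\jv^{\gamma_+}g$. The function $(g,\nabla g)\mapsto q=|\nabla g|^2/g$ has gradient $(-|p|^2,2p)$ and Hessian form $(\sigma,\tau)\mapsto2|\tau-\sigma p|^2/g$. Since $\p_\alpha\nabla g-p\,\p_\alpha g=g\,\p_\alpha p$, the chain rule gives the Bochner identity
\[
\p_tq-\bar a:\nabla^2q=-2g\,\bar a_{\alpha\beta}\,\p_\alpha p\cdot\p_\beta p+2(p\cdot\nabla)\bar a:\nabla^2g+2p\cdot\nabla S-|p|^2S ,
\]
where repeated indices are summed. We integrate against $\omega$ and use the ellipticity in \eqref{coef}:
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\int\omega q+2c_0\int\jv^\gamma\omega g|\nabla p|^2\le\mathcal E ,
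\end{equation}
where
\[
\mathcal E=-\int\big(\nabla\cdot(\omega\bar a)\big)\cdot\nabla q+2\int\omega\,(p\cdot\nabla)\bar a:\nabla^2g-\int S\,\big(2\nabla\cdot(\omega p)+\omega|p|^2\big).
\]

\emph{Step 2: the error.} We have $|p|\le y^{1/2}$, $|\nabla^2g|\le gy$, $|\nabla q|\le2gy^{3/2}$ and $|\nabla\omega|\le C\zeta^3\jv^{\gamma+3}$. By \eqref{coef},
\begin{align*}
\mathcal E&\le C\int g\Big(\zeta^3\jv^{2\gamma+5}y^{3/2}+\zeta^4\jv^{\gamma_++\gamma+4}y+\zeta^3\jv^{\gamma_++\gamma+3}y^{1/2}\Big)\\
&\le C\int g\Big(\jv^{m/4}Y^{3/2}+\jv^{m/2}Y+\jv^{3m/4}Y^{1/2}\Big).
\end{align*}
The second line uses $\gamma/2+2\le m/4$ and $\gamma_++2\le m/2$. By Young's inequality, for every $\eta>0$,
\begin{equation}\label{error}
\mathcal E\le\eta\int gY^2+C_\eta E .
\end{equation}

\emph{Step 3: the dissipation.} Let $\omega_1=\jv^\gamma\omega=\zeta^4\jv^{2\gamma+4}$, so that $|\nabla\omega_1|\le C\omega_1^{3/4}\jv^{\gamma/2}$. Since $gp=\nabla g$,
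\[
\int\omega_1g|p|^4=-\int g\,\nabla\cdot\big(\omega_1|p|^2p\big)\le C\int g\Big(\omega_1|p|^2|\nabla p|+\omega_1^{3/4}\jv^{\gamma/2}|p|^3\Big).
\]
By Young's inequality, the powers of $|p|$ on the right can be absorbed on the left. Since $Y^2\le2\omega_1(|\nabla p|^2+|p|^4)$ and $2\gamma\le m$, we get
\begin{equation}\label{diss}
\int gY^2\le C\int\jv^\gamma\omega g|\nabla p|^2+CE .
\end{equation}

\emph{Step 4: conclusion.} Combining \eqref{energy}, \eqref{error} and \eqref{diss} with $\eta$ small, we find $c_1>0$ such that
\[
\frac{\mathrm d}{\mathrm dt}\int\omega q+c_1\int gY^2\le CE\qquad\text{on }(0,T].
\]
By Lemma \ref{lem:init}, $\int\omega q$ tends to $\int\omega|\nabla f_0|^2/(f_0+\delta)$ as $t\to0$. Hence
\[
c_1\int_0^T\int gY^2\ud t\le\int\jv^{\gamma+4}|\nabla\log f_0|^2f_0+C\int_0^TE\ud t .
\]
Let $\delta\to0$ and then $\rho\to\infty$. Fatou's lemma, \eqref{data} and the moment bound of Lemma \ref{lem:coef} finish the proof.
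\end{proof}

\section{Tail Estimate for the Residual}\label{sec:tail}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Let $v^1,v^2,\dots$ be independent with law $f$, and let $\|\cdot\|$ denote $L^2$ norms with respect to their law. The kernel $V(v,w)=W(v,w)-\oW(v)-\oW(w)$ has mean zero in each variable separately, and $\|W\|^2=\|V\|^2+2\|\oW\|^2$. We have
\[
R_N=\frac1N\sum_{i<j}V(v^i,v^j)-\frac1N\sum_i\oW(v^i).
\]
All terms in these sums are orthogonal, so $\|R_N\|^2\le\frac12\|V\|^2+\frac1N\|\oW\|^2\le\Lambda^2$.

By the spectral theorem for Hilbert--Schmidt operators, $V=\sum_l\sigma_l\,\phi_l\otimes\phi_l$. Here the $\phi_l$ are orthonormal in $L^2(f)$ and have mean zero, and $\sum_l\sigma_l^2\le\Lambda^2$. The contribution of the first $n$ modes to $R_N$ is
\[
R_{N,n}=\frac12\sum_{l\le n}\sigma_l\bigg[\Big(\frac1{\sqrt N}\sum_i\phi_l(v^i)\Big)^2-\frac1N\sum_i\phi_l(v^i)^2\bigg],
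\]
and the same orthogonality gives
\begin{equation}\label{rest}
\|R_N-R_{N,n}\|^2\le\sum_{l>n}\sigma_l^2+\frac{\Lambda^2}N .
\end{equation}
By the central limit theorem and the law of large numbers, $R_{N,n}$ converges in law, as $N\to\infty$, to
\[
X_n=\frac12\sum_{l\le n}\sigma_l(Z_l^2-1),
\]
where the $Z_l$ are independent standard Gaussian variables. Since $R_{N,n}$ is bounded in $L^2$, it follows that $\E(R_{N,n}-\lambda)_+\to\E(X_n-\lambda)_+$.

For $|s|\le1/2$ we have $\E\,e^{s(Z_l^2-1)/2}=e^{-s/2}(1-s)^{-1/2}\le e^{s^2/2}$. Taking $s=\sigma_l/(2\Lambda)$ gives $\E\,e^{X_n/(2\Lambda)}\le e^{1/8}$. Since $x_+\le e^{x-1}$,
\[
\E(X_n-\lambda)_+\le2\Lambda e^{-7/8}e^{-\lambda/(2\Lambda)}\le\Lambda e^{-\lambda/(2\Lambda)} .
\]
Combining this with \eqref{rest} and letting $n\to\infty$ proves the proposition.
\end{proof}

The proofs of Theorems \ref{thm:poc} and \ref{thm:dom} are now complete.

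\section{Entropic Chaos}\label{sec:ent}

\begin{proof}[Proof of Corollary \ref{cor:ent}]
Fix $t\le T$. The second moment of $F_{N,k}$ is at most $3k$, which is that of $f^{\otimes k}$. Together with weak convergence, this gives convergence in $\mathcal W_2$ \cite[Theorem 6.9]{Vi}.

Entropy is superadditive, and it is weakly lower semi-continuous on sets of bounded second moment (see \cite[Section 3]{HM}). Hence
\[
\liminf_{N\to\infty}\frac1NH(F_N)\ge\liminf_{N\to\infty}H(F_{N,1})\ge H(f).
\]

For the upper bound, let $B$ bound $f$ on $[0,T]\times\R^3$, so that $F_N\le B^N$. For $\ell>0$ and $K\ge1$, put
\[
\phi=\max\big(\log(f/B),-\ell\big)\in[-\ell,0],\qquad\Omega=\{F_N>2KG_N\}.
\]
Using $F_N\le2KG_N$ outside $\Omega$ and $F_N\le B^N$ on $\Omega$, we get
\[
\frac1N\log F_N\le\log B+\frac{\log(2K)}N+\frac1N\sum_i\phi(v^i)+\ell\,\mathbf 1_\Omega .
\]
On $\Omega$ we also have $F_N\le2(F_N-KG_N)$. Integrating against $F_N$ and applying Theorems \ref{thm:poc} and \ref{thm:dom}, we obtain
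\[
\limsup_{N\to\infty}\frac1NH(F_N)\le\log B+\int\phi f+2\ell AK^{-\kappa}.
\]
As $K\to\infty$ and then $\ell\to\infty$, the right-hand side tends to $H(f)$.
\end{proof}

\appendix

\section{Well-posedness of the Master Equation}\label{app}

We prove Lemma \ref{lem:reg}, together with the existence and uniqueness of $F_N$. Here $N$ is fixed, and constants may depend on it.

\emph{The regularized equation.} Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. With $z=v^i-v^j$, we have
\[
L_N^\eps=\frac1N\sum_{i<j}\sum_{\alpha=1}^3X_{ij\alpha}^2,\qquad X_{ij\alpha}=\theta(|z|/\eps)\,|z|^{\gamma/2}\,(e_\alpha\times z)\cdot D_{ij}.
\]
These vector fields are smooth, divergence free, and tangent to the spheres centered at the origin of $\R^{3N}$. The Stratonovich equation with generator $L_N^\eps$ therefore has a global smooth flow that preserves these spheres \cite{Ku}. Its Markov semigroup $P_t^\eps$ has the properties stated in Lemma \ref{lem:reg}. Since $L_N^\eps$ is in divergence form, we also have $\int P_t^\eps\psi=\int\psi$.

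\emph{Existence.} Let $F^\eps(t)$ be the law of this diffusion started from $f_0^{\otimes N}$, so that $\int\psi F^\eps(t)=\int f_0^{\otimes N}P_t^\eps\psi$. It is symmetric, has second moment $3N$, and has a density bounded by $\|f_0\|_{L^\infty}^N$. It is a weak solution of the regularized equation. As $a$ and $b$ are locally integrable, $L_N^\eps\psi\to L_N\psi$ in $L^1$ for every $\psi\in C_c^\infty$. In particular, the functions $t\mapsto\int\psi F^\eps(t)$ are equi-Lipschitz.

By the Arzel\`a--Ascoli theorem, every sequence $\eps\to0$ has a subsequence along which $F^\eps(t)$ converges weakly-$*$ in $L^\infty$ for all $t$. The limit is a bounded weak solution of \eqref{master}. It inherits the symmetry and the two upper bounds, and the second moment bound prevents loss of mass. By uniqueness the limit is $F_N$, which proves Lemma \ref{lem:reg}.

\emph{Uniqueness.} Let $F$ be the difference of two bounded weak solutions. For $\psi\in C_c^\infty$ and $\eps\le1$, put
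\[
\Phi(s)=P^\eps_{t-s}\psi,\qquad\chi=\prod_{i<j}\theta\Big(\frac{|v^i-v^j|}{2\eps}\Big),\qquad\Gamma(u,u')=\frac1N\sum_{i<j}\sum_\alpha X_{ij\alpha}u\;X_{ij\alpha}u' .
\]
Since $L_N=L_N^\eps$ on the support of $\chi$, testing the equation with $\chi\Phi$ gives
\begin{equation}\label{uniq}
\int\chi\psi F(t)=\int_0^t\int F\,\big(\Phi L_N^\eps\chi+2\Gamma(\chi,\Phi)\big)\ud s .
\end{equation}
The energy identity for $\Phi$ gives $2\int_0^t\int\Gamma(\Phi,\Phi)\ud s\le\|\psi\|_{L^2}^2$. The field $X_{kl\alpha}$ annihilates the factor of $\chi$ with $(i,j)=(k,l)$, so
\[
|L_N^\eps\chi|+\Gamma(\chi,\chi)\le C\eps^{-2}\sum_{k<l}\ \sum_{\substack{i<j\\(i,j)\ne(k,l)}}\big(|a|+|b|\big)(v^k-v^l)\,\mathbf 1_{|v^i-v^j|\le4\eps}.
\]
In each term, $v^k-v^l$ and $v^i-v^j$ can be taken as independent coordinates. The right-hand side thus has integral $O(\eps)$ over the ball that supports $\Phi$. By the Cauchy--Schwarz inequality, \eqref{uniq} is $O(\sqrt\eps)$. Letting $\eps\to0$ gives $F(t)=0$.

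\end{document}
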